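# Railed Membrane Waveguides for High-Power Photonic Atom Traps: Thermal Bounds and Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Suspended membrane waveguides for evanescent-field atom traps fail in vacuum at optical powers between 6 mW (500 µm span) and about 30 mW (125 µm span). We derive a ceiling on the power that any flat membrane pattern can carry at a given rate of atom-surface collisions, and we present a design that exceeds it. The design keeps the published alumina ridge and places it between two slender silicon rails. Within the steady heat-conduction model, we prove that the structure stays below 600 K while carrying 263 mW over 125 µm, 215 mW over 500 µm, and 7.5 mW over an entire 6 mm cooling-beam window. At 500 µm this is more than four times the ceiling for any alumina film up to 150 nm thick with the same collision rate, even a perfectly black one. The results are analytical, and no device has been built or simulated.

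## 1. Introduction

Cold atoms held in the evanescent field of a waveguide combine long coherence times with strong coupling to guided light. Such traps are well established on optical nanofibers [1], and atoms have more recently been trapped near resonators on photonic chips [2,3]. A suspended chip waveguide [4] has the added advantage that a magneto-optical trap (MOT) can surround it [5]. In vacuum, however, it has few ways to shed the light that it absorbs.

Luan et al. reached about 10 mW in tethered silicon nitride waveguides [6]. Gehl et al. improved on this with alumina ridge waveguides on shaped membranes, called the "infinity" and "hybrid needle" designs [7]. They reported about 30 mW over 125 µm, 20.6 mW over 250 µm, and 6 mW over 500 µm. Their evanescent-field optical trap (EFOT) needs 6 mW for a depth of 350 µK, so little margin remains at spans that can hold a MOT. Later work on the platform still quotes 20–30 mW and relies on nanofibers for powers above 100 mW [8]. We know of no higher value for a chip waveguide suspended across an atom-loading opening.

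The closest precedent for our design is by Yu et al. [9]. They connected a nanowire waveguide by discrete tethers to thermal side rails, patterned from the same 200 nm film, and reduced its temperature rise about tenfold. Gehl et al. used silicon as a heat sink up to the ends of the span, and also suggested thickening the membrane away from the ridge [7]. The ideas of side rails and silicon heat sinks are due to these authors.

In this paper, we establish two results: (1) a power ceiling that applies to all flat membrane patterns, and (2) a three-dimensional temperature bound for a "rail design" that exceeds the ceiling. Its rails are as thick as they are wide, and they join the membrane continuously, 3.5 µm from the ridge. A full-vector bound on the optical mode supports this spacing. The mathematical tools are classical: Picone's identity [10], Agmon's decay estimate [11], and the level-set method [12], which was recently also applied to nanothermometry [13].

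## 2. Optical Waveguides on Flat Membrane Structures

Let $x$ run along the waveguide, $y$ across it, and $z$ normal to the film. A guided power $P$ deposits heat with density $f\ge0$, totaling $\alpha P$ per unit length. The heat sinks and surroundings are at $T_0=300$ K. We assume Fourier conduction with temperature-independent conductivity $\kappa$ and perfect contact between materials. The temperature rise $\theta\ge0$ then satisfies

$$\int\kappa\nabla\theta\cdot\nabla v\,dV+\int h(\theta)\,\theta v\,dS=\int fv\,dV\tag{1}$$

for every test function $v$ that vanishes on the sinks. The increasing function $h(\theta)=\epsilon\sigma[(T_0+\theta)^4-T_0^4]/\theta$ describes radiation with emissivity $\epsilon\le1$. For alumina we adopt the values with which Gehl et al. reproduced their failure data: $\kappa_0=1$ W/(m·K) and $\alpha=1.0$ dB/cm $=23\ \mathrm{m^{-1}}$.

A "flat design" is an alumina film of any outline and of thickness at most $t_m$, with no sink within a distance $R=L/2$ of the center of the span $L$. The heat is deposited within a distance $r_0$ of the waveguide axis. In this section, $P$ is the lowest power along the span.

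If the temperature rise nowhere exceeds $\Delta$, every flat design obeys

$$P\le\frac{3S\Delta}{2\alpha(R-r_0)^3}\left[\frac{\kappa_0t_m}{2}+h(\Delta)R^2\right],\tag{2}$$

where $S$ is its surface area within the radius $R$, counting both faces.

For atom loading, the collision rate matters more than the area. Consider a centered cloud with normalized density $\rho(r)=(2\pi s^2)^{-3/2}e^{-r^2/2s^2}$ and mean speed $\bar v$. Its kinetic collision rate per atom is $\Gamma=(\bar v/4)\int\rho\,dS$. Every flat design also obeys

$$P\le\frac{\sqrt2\,\pi\Delta}{\alpha C}\left[\kappa_0t_m+2\pi s^2h(\Delta)\right]\frac{\Gamma}{\bar v},\qquad C=2-\sqrt2-2\,\mathrm{erfc}\frac{R}{2s}-\frac{\sqrt\pi\,r_0}{2s},\tag{3}$$

provided $C>0$. For conduction alone and $r_0\ll s\ll R$, this reduces to

$$P\le\pi(1+\sqrt2)\,\frac{\kappa_0t_m\Delta}{\alpha\bar v}\,\Gamma .$$

Each milliwatt therefore costs a minimum collision rate that is independent of the outline, the span, and the cloud size.

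To prove these bounds, let $\phi$ vanish on the sinks and put $v=\phi^2/(\theta+\zeta)$ in Eq. (1), with $\zeta>0$. Picone's identity gives

$$\nabla\theta\cdot\nabla v=|\nabla\phi|^2-\left|\nabla\phi-\frac{\phi\nabla\theta}{\theta+\zeta}\right|^2\le|\nabla\phi|^2 .$$

Using $\theta\le\Delta$ and letting $\zeta\to0$, we obtain

$$\int f\phi^2\,dV\le\Delta\left[\int\kappa|\nabla\phi|^2\,dV+h(\Delta)\int\phi^2\,dS\right].\tag{4}$$

Take $\phi$ to be a decreasing function of the in-plane radius $r$ that vanishes for $r\ge R$. Wherever heat is deposited, $r\le|x|+r_0$. The volume of the film per unit surface area is at most $t_m/2$. Hence

$$2\alpha P\int_{r_0}^R\phi^2\,dr\le\Delta\int\left[\frac{\kappa_0t_m}{2}\phi'^2+h(\Delta)\phi^2\right]dS.\tag{5}$$

The choice $\phi=R-r$ gives Eq. (2).

For Eq. (3), choose

$$\phi=\int_r^R\sqrt{\rho}\,dr'=(2\pi s^2)^{-3/4}\sqrt\pi\,s\left[\mathrm{erfc}\frac r{2s}-c\right],\qquad c=\mathrm{erfc}\frac R{2s}.$$

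Then $\phi'^2\le\rho$. Also $\phi^2\le\pi s^2\rho$, because $\mathrm{erfc}\,u\le e^{-u^2}$. The right side of Eq. (5) is thus at most $2\Delta[\kappa_0t_m+2\pi s^2h(\Delta)]\Gamma/\bar v$. On the left we use $\max(A-c,0)^2\ge A^2-2cA$ for $A\ge0$, together with

$$\int_0^\infty\mathrm{erfc}^2u\,du=\frac{2-\sqrt2}{\sqrt\pi},\qquad\int_0^\infty\mathrm{erfc}\,u\,du=\frac1{\sqrt\pi}.$$

The omitted range $u<r_0/2s$ removes at most $r_0/2s$ from the integral over $u=r/2s$. Therefore $2\int_{r_0}^R\phi^2dr\ge\sqrt2\,C/\pi$, and Eq. (3) follows.

A uniform strip already attains two thirds of the conductive term in Eq. (2) when $r_0\ll R$. Reshaping a film at fixed area can therefore gain little. Conduction scales with the area of a cross-section, while collisions scale with its perimeter, so a large gain calls for a compact cross-section.

## 3. Design of a Railed Waveguide Platform for Atom-Light Interaction

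The rail design has a uniform cross-section $\Sigma$, symmetric in $y$. With $b=w/2+g$, its parts are:

| Part | Region | Dimensions | Material |
|---|---|---|---|
| Ridge | $\lvert y\rvert<w/2$, $0<z<t_r$ | $w=1.6$ µm, $t_r=100$ nm | Alumina |
| Two webs | $w/2<\lvert y\rvert<b$, $0<z<t$ | $g=3.5$ µm, $t=50$ nm | Alumina |
| Two rails | $b<\lvert y\rvert<b+a$, $t-a<z<t$ | $a=5$ µm | Silicon, capped by the 50 nm film |

The ridge and membrane dimensions are those used for the EFOT in Ref. [7]. The bridge is 18.6 µm wide and fits inside a rectangle of perimeter $p=47.3$ µm. It has no connection to the substrate for $|x|<L/2$. For $|x|\ge L/2$ the rails are anchored at $T_0$, while the ridge and webs remain suspended and heated. The analysis therefore covers the feed waveguides as well as the span.

Let $A_f=wt_r+2gt$ be the cross-sectional area of the ridge and webs, and define

$$K=\int_\Sigma\kappa\,dy\,dz,\qquad\nu=\sqrt{\kappa_0A_f/K}.$$

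We assume that $\kappa\ge\kappa_0$ in the rails. We also assume that $f\le f_0(y,z)$, where $f_0$ is even in $y$, integrates to $\alpha P$, and nowhere exceeds $\alpha P/t^2$. Here $P$ is the highest power in the waveguide. The last condition is mild, since $\alpha P/t^2$ is 64 times the density of heat spread evenly over the ridge.

Our main result, proved in Section 5, is

$$\boxed{\ \max\theta\le\alpha P\left[\frac{L^2}{8K(1-\nu)^2}+\frac{\Lambda}{\kappa_0(1-\nu)}\right]\ }\tag{6}$$

for any emissivity, where

$$\Lambda=\frac12\left[\frac{w}{2t_r}+\frac gt+3\right]+\frac1\pi\left[\ln\frac{27t_r^2a^2}{t^4}-3\right]+\frac2{\pi^2}.\tag{7}$$

For the dimensions above, $\Lambda<44.2$. The first term in Eq. (6) describes conduction along the rails. The second describes conduction across the webs and does not grow with the span.

The webs should be narrow, but wide enough to keep light away from the rails. We now show that the fundamental mode of the ridge on an unbroken membrane satisfies

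$$\frac{\int_{|y|>b}|\mathbf H|^2}{\int|\mathbf H|^2}\le\frac1{\cosh^2\gamma g}<1.7\times10^{-6}\tag{8}$$

at 793, 852, and 937 nm, with the decay rates $\gamma$ tabulated below.

Let $k_d(\beta)$ be the vacuum wavenumber of the fundamental TE mode of a slab of thickness $d$ at propagation constant $\beta$. It increases with $\beta$ and, for $n_0=1.76$, is determined by

$$\beta^2=k_d^2\left[1+(n_0^2-1)\sin^2\xi\right],\qquad\xi=\tfrac12k_d\,d\sqrt{n_0^2-1}\,\cos\xi.\tag{9}$$

For the ridge mode, $k_0^2=(2\pi/\lambda)^2$ is the minimum of $\int n^{-2}|\nabla\times\mathbf H|^2/\int|\mathbf H|^2$ over divergence-free fields proportional to $e^{i\beta x}$ [14].

We use the trial field $Y(y)(-Z',0,i\beta Z)e^{i\beta x}$. Here $Z(z)$ is the TE profile of the slab of thickness $t_r$, and $Y=\cos(\pi y/w)$ on the ridge and zero elsewhere. The curl of this field is

$$(i\beta Y'Z,\ n^2k_{t_r}^2YZ,\ Y'Z')\,e^{i\beta x}.$$

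Since $\int(Z'^2+\beta^2Z^2)=k_{t_r}^2\int n^2Z^2$, the middle component contributes exactly $k_{t_r}^2$ to the quotient. The other two contribute at most $\pi^2/w^2$. Thus $k_{t_r}^2(\beta)\ge k_0^2-\pi^2/w^2$. Equation (9) converts this into lower bounds on $\beta$ and $k_t(\beta)$, and we choose $\gamma$ so that $\gamma^2\le k_t^2-k_0^2$:

| $\lambda$ (nm) | $k_0^2$ (µm⁻²) | $\beta^2$ at least (µm⁻²) | $k_t^2$ at least (µm⁻²) | $\gamma$ (µm⁻¹) |
|---|---|---|---|---|
| 793 | 62.78 | 86.33 | 73.2 | 3.2 |
| 852 | 54.39 | 71.50 | 61.9 | 2.7 |
| 937 | 44.97 | 55.66 | 49.4 | 2.1 |

Next let $\mathbf F=\chi(y)\mathbf H$, where $\chi$ is real and vanishes for $|y|<w/2$. Testing the mode equation with $\chi^2\mathbf H$ gives

$$\int n^{-2}|\nabla\times\mathbf F|^2=k_0^2\int|\mathbf F|^2+\int n^{-2}|\nabla\chi\times\mathbf H|^2.$$

On the support of $\mathbf F$, the index equals that of the uniform membrane. Split $\mathbf F$ into orthogonal transverse and longitudinal parts. The variational principle for the membrane applies to the transverse part. The longitudinal part obeys $\|\nabla\cdot\mathbf F_L\|\ge\beta\|\mathbf F_L\|\ge k_t\|\mathbf F_L\|$. Therefore

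$$k_t^2\int|\mathbf F|^2\le\int\left(n^{-2}|\nabla\times\mathbf F|^2+|\nabla\cdot\mathbf F|^2\right).$$

Since $\nabla\cdot\mathbf F=\nabla\chi\cdot\mathbf H$ and $n\ge1$, the last two relations give

$$\gamma^2\int\chi^2|\mathbf H|^2\le\int\chi'^2|\mathbf H|^2 .$$

Take $\chi=\sinh[\gamma(|y|-w/2)]$ across the webs and $\chi=\sinh\gamma g$ beyond them. The result is $\sinh^2(\gamma g)\int_{|y|>b}|\mathbf H|^2\le\int_{|y|<b}|\mathbf H|^2$, which is Eq. (8).

Equation (8) concerns the mode without rails, and converting it into a loss requires an estimate. If the whole tail were extinguished once per micrometer of travel, the added loss would be below $1.7\ \mathrm{m^{-1}}$. We therefore evaluate the rail design with $\alpha=25\ \mathrm{m^{-1}}$, while keeping $23\ \mathrm{m^{-1}}$ for flat designs. Equation (6) itself holds for any $\alpha$.

## 4. Fabrication

We propose the following untested route, starting from a silicon-on-insulator wafer with a 5 µm device layer. Trenches defining the rails are etched, filled with oxide, and planarized. The alumina ridge and membrane are then formed as in Ref. [7]. A backside etch opens the cooling-beam window, and vapor HF removes the exposed oxide. The effect of this release on the optical loss would have to be measured. Because the thermal path is continuous, the webs should have no release holes.

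A clamped square rail buckles at a strain of about $\pi^2a^2/3L^2$, which is $3\times10^{-4}$ for a 500 µm span. We estimate a mean thermal strain of $1.2\times10^{-4}$ at 215 mW. At full power, spans of 1 mm and longer would bow, by up to about 0.1 mm at the 6 mm span, unless the rails are pretensioned or the anchors are compliant.

## 5. Thermal Analysis and Power Handling

We prove Eq. (6) by constructing a comparison temperature $u(x)+\psi(y,z)$ that lies above $\theta$. Set

$$Q=\frac{\alpha P}{1-\nu},\qquad G=f_0+\frac{\nu Q}{A_f}\mathbf 1_f-\frac{Q\kappa}{K},$$

where $\mathbf 1_f$ equals one on the ridge and webs and zero on the rails. The first two terms of $G$ together integrate to $Q$, so $\int_\Sigma G=0$. Moreover $|G|\le Q/t^2$, because $A_f\ge t^2$ and $K\ge t^2\max\kappa$. Let $\psi$ solve $-\nabla\cdot(\kappa\nabla\psi)=G$ on $\Sigma$ with an insulated boundary and $\min\psi=0$.

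**Transverse temperature drop.** We claim that $\max\psi\le\Lambda Q/\kappa_0$. By symmetry, it suffices to consider the half-section $y>0$. The heat flux through the isotherm $\psi=\tau$ is

$$F(\tau)=\int_{\psi>\tau}G\le Q/2 .$$

Within any subregion, let $\ell(\tau)$ be the length of this isotherm and $\mu(\tau)$ the area where $\psi>\tau$. The Cauchy–Schwarz inequality and the coarea formula give, for almost every $\tau$,

$$\ell^2\le\int_{\psi=\tau}|\nabla\psi|\int_{\psi=\tau}\frac1{|\nabla\psi|}\le\frac{F}{\kappa_0}\left(-\frac{d\mu}{d\tau}\right).\tag{10}$$

In a rectangle with sides $l\ge d$, the relative isoperimetric inequality is

$$\ell^2\ge\min\{\pi\mu,\ d^2,\ \pi(ld-\mu)\}.\tag{11}$$

It follows by reflecting the rectangle into a flat torus, where the least-perimeter regions are disks, bands, and complements of disks [15].

Cover the half-section by three overlapping rectangles:

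- $D_1$, the half ridge, of size $w/2\times t_r$;
- $D_2$, the web extended by $t$ at each end, of size $(g+2t)\times t$;
- $D_3$, the rail, of size $a\times a$.

Put $m=t^2/3\pi$. Let $I_j$ be the interval of levels $\tau$ for which both $\{\psi\ge\tau\}$ and $\{\psi\le\tau\}$ have area at least $m$ in $D_j$. Equations (10) and (11) bound its length:

$$|I_j|\le\frac Q{2\kappa_0}\int_m^{l_jd_j-m}\frac{d\mu}{\min\{\pi\mu,d_j^2,\pi(l_jd_j-\mu)\}}=\frac Q{2\kappa_0}\left[\frac{l_j}{d_j}+\frac2\pi\left(\ln\frac{3d_j^2}{t^2}-1\right)\right].\tag{12}$$

Adjacent rectangles share a square of area $t^2>2m$, and a median of $\psi$ on that square belongs to both of their intervals. The three intervals therefore form a single interval $[\tau_-,\tau_+]$.

For $\tau>\tau_+$, the set $\{\psi>\tau\}$ has area less than $m$ in each rectangle, so its total area $\mu$ is less than $t^2/\pi$. Applying Eq. (11) to the disjoint ridge, web, and rail gives $\ell^2\ge\pi\mu$ for the total length. We also have $F\le Q\mu/t^2$. Equation (10) then yields $-d\mu/d\tau\ge\pi\kappa_0t^2/Q$ while $\mu>0$, and hence

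$$\max\psi-\tau_+\le\frac{Q}{\pi^2\kappa_0}.$$

The same argument for $-\psi$ bounds $\tau_--\min\psi$. Adding these two terms to the three lengths in Eq. (12) gives $\Lambda Q/\kappa_0$, as claimed. This bound includes the constriction resistance at both ends of each web.

**Longitudinal temperature drop.** Let $\delta=\nu L/[2(1-\nu)]$, and suppose that the anchors extend farther than $\delta$ beyond the span. For $L=500$ µm, $\delta$ is about 3 µm. Define

$$u(x)=\begin{cases}\dfrac{Q}{2K}\left(\dfrac{L^2}4-x^2\right)+\dfrac{QL\delta}{4K},&|x|\le L/2,\\[2mm]\dfrac{QL}{4K\delta}\left(\dfrac L2+\delta-|x|\right)^2,&L/2<|x|<L/2+\delta,\\[2mm]0,&\text{otherwise.}\end{cases}$$

This function is continuously differentiable, and its maximum is $QL^2/[8K(1-\nu)]$.

The comparison temperature $\bar\theta=u+\psi$ is nonnegative, has no flux through the free surfaces, and corresponds to the heat source $G-\kappa u''$. Inside the span, $u''=-Q/K$, so this source is at least $f_0$. Outside the span the rails are sinks, and only the ridge and webs need checking. There $u''\le Q(1-\nu)/(\nu K)$, and $\nu Q/A_f=\kappa_0Q/(\nu K)$. Consequently,

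$$G-\kappa_0u''\ge f_0+\frac{\kappa_0Q}{K}\left[\frac1\nu-1-\frac{1-\nu}{\nu}\right]=f_0.$$

Now take $v=\max(\theta-\bar\theta,0)$, which vanishes on the sinks. Subtracting the equation for $\bar\theta$ from Eq. (1) gives

$$\int\kappa|\nabla v|^2\,dV\le-\int h(\theta)\,\theta v\,dS\le0 .$$

Hence $v=0$ and $\theta\le u+\psi$ everywhere. This proves Eq. (6). ∎

**Power handling.** We take $\kappa=60$ W/(m·K) for silicon. This is below the bulk value throughout 300–600 K [16]. It is also more than a third below the bulk average over that range, which leaves room for boundary scattering. Then $A_f=0.51$ µm², $K=2.971\times10^{-9}$ W·m/K, and $\nu=0.0131$. Equation (6) becomes

$$\frac{\max\theta}{P}\le\left[1.12+1.08\left(\frac{L}{1\ \mathrm{mm}}\right)^2\right]\ \mathrm{K/mW}.\tag{13}$$

The table lists powers for which the model guarantees a peak temperature of at most 600 K. The last column uses solid alumina rails of the same size ($K=5.051\times10^{-11}$ W·m/K, $\nu=0.1005$) to show the gain from geometry alone.

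| Span | Reported power handling [7] (mW) | Silicon rails: rise at most (K/mW) | Silicon rails: power (mW) | Alumina rails: power (mW) |
|---|---|---|---|---|
| 125 µm | ≈30 | 1.14 | **263** | 123 |
| 250 µm | 20.6 | 1.19 | **252** | 49 |
| 500 µm | 6 | 1.39 | **215** | 14 |
| 1 mm | – | 2.20 | **136** | 3.8 |
| 2 mm | – | 5.44 | **55** | <1 |
| 6 mm | – | 40.0 | **7.5** | <1 |

The 600 K limit is conservative. The reported values come from tests to failure, and the simulations of Ref. [7] give 1200–1400 K at only 10 mW. At that power, the 500 µm rail design warms by less than 14 K. It would still carry 30 mW below 600 K if the absorption were seven times larger than assumed. At the published ratio of trap depth to power, 215 mW corresponds to an optical depth of potential of about 12 mK. The 6 mm span delivers the required 6 mW along its full length, after attenuation, without silicon needles.

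**Comparison with all flat designs.** We set $L=500$ µm, $\Delta=300$ K, and $r_0=5$ µm. We allow $t_m=150$ nm, the thickest alumina layer fabricated in Ref. [7]. Equation (2) limits any flat design with $S\le pL$ to

$$P\le(2.4+46\epsilon)\ \mathrm{mW}.$$

For the collision comparison we take $s=45$ µm, corresponding to the measured $1/e^2$ cloud diameter of 180 µm [5]. We count every atom that enters the rectangle enclosing the rail bridge as lost. The density on that surface is at most its value on the axis, so $\Gamma\le\bar vp/(8\pi s^2)$. Equation (3), with $C=0.487$, limits any flat design within this collision budget to

$$P\le(17+33\epsilon)\ \mathrm{mW}.$$

The rail design carries 215 mW. At the same collision budget, this is more than 12 times the ceiling without radiation and more than four times the ceiling for a black film.

Long rail bridges also use their material nearly optimally. With $\epsilon=0$ and $\phi=\max(L/2-|x|,0)$, Eq. (4) gives $P\le12K\Delta/(\alpha L^2)$ for any rearrangement of the same material within the span. For $L\ge2$ mm, the power guaranteed by Eq. (13) is more than half of this limit.

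**Limitations.** The rails intercept more atoms than a bare strip. Their enclosing perimeter is 7.4 times that of the dummy waveguide in Ref. [5], which lowered the MOT population from $9.2\times10^4$ to $2.1\times10^4$. Scaling that loss rate suggests a few thousand atoms for a MOT held on the rails. Millimeter spans offer an alternative: the MOT can be formed clear of the bridge and moved onto it for the final cooling stage. For cesium at 10 µK, the collision bound above is about $37\ \mathrm{s^{-1}}$, or less than 8% in 2 ms.

Equation (6) is a statement about temperature in the model of Eq. (1). It does not address facet damage, light-induced absorption, or fracture. Any warming of the anchors adds directly to the bound.

## 6. Conclusion

We have shown that flat membranes face a trade-off between optical power and atom loss that no choice of outline can remove. Compact rails, placed just beyond the optical mode, overcome it without changing the ridge. With the published alumina parameters and an allowance for added loss, the rail design carries 215 mW across 500 µm below 600 K. This is 35 times the reported power at that span, and seven times the 30 mW record over four times its span. The measured record remains that of Ref. [7] until such a device is built. Equation (13) gives a direct test: a 500 µm bridge should warm by no more than 1.4 K per milliwatt.

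## Data availability

No experimental or simulated data were generated. All numerical results follow from the stated formulas and cited parameters.
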